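\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sh}{\mathsf S}
\newcommand{\K}{\mathsf K}
\newcommand{\e}{\mathbf e}
\newcommand{\V}{\mathcal V}
\newcommand{\Y}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}
\title{Degree Lower Bounds for Symmetric Boolean Functions:\\
The Square Root of the Prime-Gap Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

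\begin{document}
\maketitle

\begin{abstract}
We show that a nonconstant symmetric Boolean function of $n$ variables has
real degree at least $n-n^{0.2625+o(1)}$. The best previous bound on the
deficit, due to Sun and Wang, was $O(n^{1/3}(\log n)^{2/3})$; von zur Gathen
and Roche conjecture that the deficit never exceeds $3$. Our exponent is half
the exponent $0.525$ of Baker, Harman, and Pintz for primes in short
intervals, and it becomes $1/4$ under the Riemann hypothesis. The same bound
holds for all nonconstant polynomials that map $\{0,\ldots,n\}$ into
$\{0,\ldots,n-1\}$. Consequently a symmetric Boolean function other than a
constant or a parity, balanced or not, has a nonzero Fourier coefficient of
order between $1$ and $n^{0.2625+o(1)}$.

The proof works with the lattice generated by the shifts of a counterexample
and their polynomial multiples. After local linear recurrences are removed,
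this lattice has large rank on a window of length about $n^{0.525}$.
Polynomial cutoffs then give vectors that begin with a short piece followed by
a long run of zeros. Prime divisors of binomial coefficients show that the
short piece has vanishing moments by itself. A bounded number of repetitions
leaves a nonzero vector with more vanishing moments than nonzero entries.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
The \emph{real degree} of $f:\{0,1\}^n\to\{0,1\}$ is the degree of the
multilinear real polynomial that agrees with $f$ on the cube. Suppose that $f$
is symmetric, so that $f(x)=F(x_1+\cdots+x_n)$ for some
$F:\{0,\ldots,n\}\to\{0,1\}$. By the symmetrization of Minsky and
Papert~\cite{MP69}, the real degree is then the degree of the univariate
polynomial $q_F$ that interpolates $F$. A nonconstant $F$ takes one of its
values more than $n/2$ times, so $\deg q_F>n/2$. Nisan and
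Szegedy~\cite{NS94} asked how far this can be improved. Put
\[
 \Delta(n)=\max_{F\text{ nonconstant}}\,(n-\deg q_F).
\]

Von zur Gathen and Roche~\cite{GR97} proved that $\Delta(n)\le n+1-p$ for
each prime $p\le n+1$. With the theorem of Baker, Harman, and
Pintz~\cite{BHP01}, this gives $\Delta(n)=O(n^{0.525})$. Von zur Gathen and
Roche also found infinitely many $n$ with $\Delta(n)\ge3$, and proposed that
these examples are extremal.

\begin{conjecture}[von zur Gathen--Roche]\label{conj}
$\Delta(n)\le3$ for all $n$.
\end{conjecture}

Sun and Wang~\cite{SW26} recently obtained
$\Delta(n)=O(n^{1/3}(\log n)^{2/3})$, with no input on prime gaps. They use
integer Hankel determinants to find a linear recurrence for $F$ near $n/2$,
and then show that the recurrence can have no first failure. To our
knowledge theirs is the best bound to date. The related question for exact
quantum query complexity has since been settled by sums of
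squares~\cite{YHLZ26,XXZW26}, but that result does not bound $\Delta(n)$.

Larger ranges were considered by Cohen, Shpilka, and Tal~\cite{CST17}. They
showed that a nonconstant polynomial mapping $\{0,\ldots,n\}$ into
$\{0,\ldots,n-1\}$ has degree $n-o(n)$.

\subsection{Main result}
We reduce the exponent from $1/3$ to $21/80=0.2625$.

\begin{theorem}\label{thm:main}
For an absolute constant $C$ and all $n\ge3$,
\[
 \Delta(n)\le n^{21/80}\exp\bigl(C(\log\log n)^2\bigr).
\]
\end{theorem}

This is a case of a theorem on integer-valued polynomials. Call $\theta$ a
\emph{prime exponent} if there is $c>0$ such that
\begin{equation}\label{eq:prime-exponent}
 \pi(x+x^\theta)-\pi(x)\ge c\,\frac{x^\theta}{\log x}
 \qquad\text{for all large }x .
\end{equation}
Baker, Harman, and Pintz~\cite[p.~562]{BHP01} prove
\eqref{eq:prime-exponent} for $\theta=0.525=21/40$, with $c=9/100$.

\begin{theorem}\label{thm:general}
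There is an absolute constant $C$ with the following property. Fix a prime
exponent $\theta\in[1/2,21/40]$ and a real $\kappa\ge0$, and let $n$ be
sufficiently large. If a polynomial $q$ takes integer values of modulus at
most $n^\kappa$ at $0,\ldots,n$, then
\[
 \deg q\le\kappa\qquad\text{or}\qquad
 \deg q\ge n-n^{\theta/2}\exp\bigl(C(\log\log n)^2\bigr).
\]
\end{theorem}

Theorem~\ref{thm:main} follows with $\theta=21/40$ and $\kappa=0$, after
enlarging $C$ to cover small $n$. Li's preprint~\cite[Theorem 2]{Li} claims
\eqref{eq:prime-exponent} for every $\theta>0.52$, which would give
$\Delta(n)\le n^{0.26+o(1)}$. Under the Riemann hypothesis every
$\theta\in(1/2,1)$ is a prime exponent, and so $\Delta(n)\le n^{1/4+o(1)}$.

Two ideas in the proof come from Sun and Wang: annihilating a recurrence by a
small integer polynomial found by pigeonhole, and using that such a polynomial
cannot erase the first failure of the recurrence~\cite[Lemma 5.1 and
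Corollary 5.2]{SW26}. Reducing the moments modulo large primes goes back to
von zur Gathen and Roche. What we add is the passage from one sequence to a
lattice of large rank, and a descent on the length of its support.

\subsection{Corollaries}
\paragraph{Larger ranges.}
The error $o(n)$ in the theorem of Cohen, Shpilka, and Tal can be replaced by
a power of $n$.

\begin{corollary}\label{cor:range}
Every nonconstant polynomial mapping $\{0,\ldots,n\}$ into
$\{0,\ldots,n-1\}$ has degree at least $n-n^{21/80+o(1)}$.
\end{corollary}
\begin{proof}
Use Theorem~\ref{thm:general} with $\kappa=1$. Degree one is impossible,
since it would give $|q(n)-q(0)|\ge n$.
\end{proof}

\paragraph{Minimum Fourier degree.}
For $u:\{0,1\}^n\to\{-1,1\}$ and $S\subseteq\{1,\ldots,n\}$, let
$\widehat u(S)$ be the mean of $u(x)(-1)^{\sum_{i\in S}x_i}$. The least size
of a nonempty $S$ with $\widehat u(S)\ne0$ governs the running time of the
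Fourier algorithm for learning symmetric juntas~\cite{MOS04}. For symmetric
$u$ other than constants and parities, Shpilka and Tal~\cite{ST14} bounded
this size by $O(n^{0.525})$. The exponent $1/3$ of \cite[Corollary 1.3]{SW26}
applies only to balanced $u$. Since Theorem~\ref{thm:general} allows three
values, we can drop that restriction.

\begin{corollary}\label{cor:fourier}
If $u:\{0,1\}^n\to\{-1,1\}$ is symmetric and is not a constant, parity, or the
negative of parity, then $\widehat u(S)\ne0$ for some $S$ with
$1\le|S|\le n^{21/80+o(1)}$.
\end{corollary}
\begin{proof}
Let $u_k$ be the value of $u$ at Hamming weight $k$, and put
$\mu=\widehat u(\varnothing)$. Suppose $\widehat u(S)=0$ for $1\le|S|\le t$.
Then $\sum_k\binom nk(u_k-\mu)k^j=0$ for $j\le t$. By
Lemma~\ref{lem:moments}, $(-1)^k(u_k-\mu)=q(k)$ with $\deg q\le n-1-t$. On
$0,\ldots,n-1$ we have
\[
 q(k)+q(k+1)=(-1)^k(u_k-u_{k+1})\in\{-2,0,2\}.
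\]
If $t$ exceeds the deficit allowed by Theorem~\ref{thm:general} for $n-1$ and
$\kappa=1/2$, this polynomial is constant. The constant $0$ makes $u$
constant, and the constants $\pm2$ make $u$ parity or its negative.
\end{proof}

\paragraph{Resilient functions and zeros at one.}
Corollaries 1.4 and 1.5 of~\cite{SW26} depend only on an upper bound for
$\Delta(n)$, so both improve. A symmetric $t$-resilient function other than
parity or its negative has $t\le n^{21/80+o(1)}$. The same quantity bounds
the order at $z=1$ of any polynomial $\sum_k\pm\binom nkz^k$ other than
$\pm(1-z)^n$.

\subsection{Open problems}
Conjecture~\ref{conj} remains open, as does the bound $\Delta(n)=n^{o(1)}$.
A deficit $r$ gives our argument about $r^2$ parameters, and these must
suffice to clear a window that is known to contain primes. An exponent below
$1/4$ by this route would need a prime exponent below $1/2$, which is not
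known even under the Riemann hypothesis. It would also be interesting to pass
$1/3$ without any theorem on primes in short intervals.

\subsection{Organization}
Section~\ref{sec:overview} is an informal outline, and
Section~\ref{sec:prelim} sets up notation. Section~\ref{sec:cutoffs} proves
the rank inequality on which the next two sections rest.
Section~\ref{sec:rank} obtains a lattice of large rank, and
Section~\ref{sec:isolation} isolates a short piece in it.
Section~\ref{sec:cutting} detaches the piece with the help of primes, and
Section~\ref{sec:descent} iterates. Theorem~\ref{thm:general} is proved in
Section~\ref{sec:proof}.

\section{Overview of the proof}\label{sec:overview}
Let $q$ have small integer values on $0,\ldots,n$ and degree at most $n-r$.
Equivalently, the moments $\sum_k(-1)^k\binom nkk^jq(k)$ vanish for $j<r$.
Call $\min(k,n-k)$ the depth of $k$, and put $G\approx n^\theta$. The argument
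has four stages.

\begin{enumerate}
\item \emph{Rank} (Section~\ref{sec:rank}). For $i$ and $j$ well below $r$,
the sequences $k^jq(k+i)$ still have many vanishing moments, on a slightly
shorter grid. When $r$ is somewhat larger than $\sqrt G$, they outnumber the
points in a window of $G$ depths. Either a constant-coefficient operator
erases a fixed proportion of their support in the window, or their rank there
is within a power of $\log n$ of the size of that support.

\item \emph{Isolation} (Section~\ref{sec:isolation}). Further polynomial
multiples of a lattice of such large rank include many vectors of a special
shape. Read by increasing depth, they show zeros, then a piece of length
$G/\log^2n$, then $G$ more zeros.

\item \emph{Cutting} (Section~\ref{sec:cutting}). Across the run of $G$ zeros
the binomial coefficients acquire prime factors with product $e^{\Omega(G)}$.
These divide the normalized moments of the short piece, which are integers of
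modulus $e^{o(G)}$. So those moments vanish, and the rest of the vector can be
discarded.

\item \emph{Descent} (Section~\ref{sec:descent}). Once the support has length
$T\le G$, primes a little larger than $T$ become usable. Exponential sums find
enough of them across any $T^{1-\delta}$ consecutive depths. Stages 2 and 3
then shorten the support from $T$ to $T^{1-\delta}$. After boundedly many
rounds it is much shorter than $r$, and no nonzero vector with such a support
has $r/4$ vanishing moments.
\end{enumerate}

Thus the first alternative of stage 1 always holds, and a constant-coefficient
operator erases the whole window. We do this once at the two ends of the grid.
We then do it again at the outermost point where the result is nonzero, and
there it is impossible.

Stages 1 and 2 share one tool. An integer matrix with small entries has few
very small nonzero singular values. So multiplying by a polynomial that only
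approximates the indicator of an interval gains almost as much rank as
multiplying by the indicator itself. Stage 2 does this $O(\log\log n)$ times,
each at the cost of a power of $\log n$. This accounts for the factor
$\exp(C(\log\log n)^2)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
Fix $\theta$ and $\kappa$ as in Theorem~\ref{thm:general}. Logarithms are
natural unless a base is shown. The following parameters are used throughout.
\begin{center}
\begin{tabular}{lll}
Symbol & Value & Role\\\hline
$\ell$ & $\lceil\log_2n\rceil$ & logarithmic scale\\
$Q$ & $\ell^{\log\ell}$ & unit of loss\\
$\lambda$ & $\lceil n^{\theta/2}\rceil$ & block length\\
$G$ & $\lambda^2$ & window length\\
$r$ & $\lceil\lambda Q^{C_0}\rceil$ & deficit to be excluded\\
$N$ & largest $N\le n-60\ell\lambda$ with $2\lambda\mid N+1$ & end of the grid
\end{tabular}
\end{center}
The constant $C_0\ge1$ is chosen in Section~\ref{sec:proof}. No other constant
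in Sections~\ref{sec:prelim}--\ref{sec:descent}, explicit or implied, depends
on it. Every statement assumes that $n$ is large in terms of $\theta$,
$\kappa$, $C_0$ and the constants in that statement. In particular
$n^{1/4}\le r\le G$.

The \emph{grid} is $\{0,\ldots,N\}$, and a grid point $k$ has \emph{depth}
$\min(k,N-k)<N/2$. The \emph{blocks} are the intervals
$[i\lambda,(i+1)\lambda)$ of integers that tile the grid. Each lies in one half
of the grid, and its depths form an interval of the same form. A vector on a
subset of the grid is extended by zero when convenient. A vector has
\emph{size at most $h$} if its entries have modulus at most $e^h$. The
\emph{rank on $X$} of a family of vectors is the rank of their restrictions to
$X$. The operators $\sh$ and $\K$ act by $(\sh y)(k)=y(k+1)$ and
$(\K y)(k)=ky(k)$.

\subsection{Degree and moments}
The next lemma is standard; see \cite{GR97} and \cite[Lemma 3.1]{SW26}.

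\begin{lemma}[Moments]\label{lem:moments}
Let $q$ have degree at most $M$, and let $\rho\ge0$ be real. Then
$\deg q\le M-\rho$ if and only if $\sum_{k=0}^M(-1)^k\binom Mkk^jq(k)=0$ for
all integers $0\le j<\rho$.
\end{lemma}
\begin{proof}
For a polynomial $g$ of degree at most $M$, the sum
$\sum_k(-1)^k\binom Mkg(k)$ is $(-1)^MM!$ times the coefficient of $k^M$. So
if $q\ne0$, the first nonzero moment has $j=M-\deg q$.
\end{proof}

A vector $\sigma$ on the grid has \emph{deficit at least $\rho$} if
\[
 \sum_{k=0}^N(-1)^k\binom Nkk^j\sigma(k)=0
 \qquad\text{for all integers }0\le j<\rho .
\]
These vectors form a linear space. Applying $\K^j$ lowers the deficit by at
most $j$. By the Vandermonde determinant, a nonzero vector of deficit at least
$\rho$ has more than $\rho$ nonzero entries.

\subsection{Recurrences}
For a monic $P\in\Q[z]$ with $P(0)\ne0$, let $\Y_P$ be the space of
$y:\Z\to\Q$ with $P(\sh)y=0$. Any $\deg P$ consecutive values are coordinates
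on $\Y_P$. Each $y\in\Y_P$ is uniquely a sum
$\sum_\zeta p_\zeta(k)\zeta^k$ with polynomials $p_\zeta$, and $p_\zeta\ne0$
exactly at the roots of the minimal polynomial of $y$. If that minimal
polynomial is $P$, the sequences $\sh^iy$ with $0\le i<\deg P$ span $\Y_P$.
Also $\Y_P+\Y_{P'}=\Y_{\operatorname{lcm}(P,P')}$, and
\begin{equation}\label{eq:K-recurrence}
 \K^j\Y_P\subseteq\Y_{PP_0^j},
\end{equation}
where $P_0$ is the product of the distinct monic irreducible factors of $P$.

\subsection{Lattices}
A \emph{lattice} is a subgroup $\Lambda$ of $\Z^X$, where $X$ is a set of grid
points. Its \emph{height} $\hgt\Lambda$ is the logarithm of its covolume in its
real span, as for Schmidt's height of a subspace~\cite{Sch67}. The zero lattice
has height $0$. Gram determinants are integers, so $\hgt\Lambda\ge0$. We write
$\Lambda^{(t)}$ for the lattice generated by all $\K^jv$ with $v\in\Lambda$ and
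$0\le j\le t$. For an interval $J$, we write $\rk_J\Lambda$ for the rank of
$\Lambda$ on the points whose depth is in $J$.

\begin{lemma}[Heights]\label{lem:heights}
Let $\Lambda\subseteq\Z^X$ be a lattice.
\begin{enumerate}
\item[(a)] If $\Lambda$ has a basis of vectors of size at most $h$, then
$\hgt\Lambda\le(h+\ell)\rk\Lambda$.
\item[(b)] Let $\Lambda|_Y$ and $\Lambda_0$ be the image and the kernel of
restriction to $Y\subseteq X$. Then
$\hgt(\Lambda|_Y)+\hgt\Lambda_0\le\hgt\Lambda$.
\item[(c)] Suppose $\hgt\Lambda\le h|X|$ with $h\ge\ell$, and let
$0<\eps\le1$. Then $\Lambda$ contains at least $\rk\Lambda-\eps|X|$ independent
vectors of size at most $2h/\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) This is Hadamard's inequality.

(b) Let $\Lambda_1$ be the orthogonal projection of $\Lambda$ away from the
span of $\Lambda_0$. The covolume of $\Lambda$ is the product of those of
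$\Lambda_0$ and $\Lambda_1$. Restriction to $Y$ maps $\Lambda_1$ isomorphically
onto $\Lambda|_Y$ and does not increase lengths.

(c) Put $d=\rk\Lambda$. The Euclidean successive minima are at least $1$. By
Minkowski's second theorem, their logarithms sum to at most
$\hgt\Lambda+\frac d2\log d\le2h|X|$. So at most $\eps|X|$ of these logarithms
exceed $2h/\eps$.
\end{proof}

\section{Polynomial cutoffs}\label{sec:cutoffs}

\subsection{Separated ranks add}
The following lemma plays integrality against polynomial approximation, as the
determinant method of Carlson~\cite{Car21} does. It is also related to the
decay of singular values of matrices with small displacement
rank~\cite{BT17}. The cutoff polynomials are constructed as
in~\cite{DGJSV10}.

\begin{lemma}[Cutoffs]\label{lem:cutoff}
Let $X$ be the disjoint union of $X_1,\ldots,X_m$, with $|X|\le n$. Let
$0<\gamma,\eps\le1$ and $h\ge\ell$. Suppose $y:X\to\Z$ has values in an
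interval of length $T>0$, and $|y(k)-y(k')|\ge\gamma T$ whenever $k,k'$ lie in
different parts. Let $\V\subseteq\Z^X$ consist of vectors of size at most $h$,
and have rank $\rho_i$ on $X_i$. Then, for some $t=O(h/(\eps\gamma))$, the
vectors $y^jv$ with $v\in\V$ and $0\le j\le t$ have rank at least
$(1-\eps)\sum_i\rho_i$.
\end{lemma}
\begin{proof}
For each $i$ choose $\rho_i$ members $v$ of $\V$ that are independent on
$X_i$. Let $\mathsf A$ be the matrix whose rows are the corresponding vectors
$\mathbf 1_{X_i}v$. It is an integer matrix with $\rho=\sum_i\rho_i\le n$
independent rows, so its $\rho$ singular values have product at least $1$. Each
is at most $ne^h\le e^{2h}$. Hence at most $\eps\rho$ of them are smaller than
$e^{-2h/\eps}$.

By Jackson's theorem, the Lipschitz function
\[
 \xi\longmapsto\frac18+\frac34\max\Bigl(0,\,
 1-\frac{\operatorname{dist}(\xi,y(X_i))}{\gamma T}\Bigr)
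\]
is within $1/8$ of a polynomial $\psi_i$ of degree $O(1/\gamma)$ on the given
interval. Thus $\psi_i(y)$ lies in $[\frac34,1]$ on $X_i$ and in $[0,\frac14]$
on the other parts. Put
\[
 \chi_i=\sum_{j>M/2}\binom Mj\psi_i^j(1-\psi_i)^{M-j},\qquad
 M=\lceil40h/\eps\rceil .
\]
Hoeffding's inequality gives
$|\chi_i(y)-\mathbf 1_{X_i}|\le e^{-M/8}\le e^{-5h/\eps}$ on $X$. Replacing
each row $\mathbf 1_{X_i}v$ by $\chi_i(y)v$ changes $\mathsf A$ by at most
$e^{2h-5h/\eps}<e^{-2h/\eps}$ in operator norm. So the new matrix has rank at
least $(1-\eps)\rho$. Its rows lie in the real span of the vectors $y^jv$ with
$j\le\max_i\deg\chi_i$.
\end{proof}

\subsection{Splitting an interval of depths}

\begin{lemma}[Splitting]\label{lem:split}
Let $X$ be a set of $\nu\ge1$ grid points, and let $\Lambda\subseteq\Z^X$ have
height at most $h\nu$, where $h\ge\ell$. Let $0<\gamma,\eps\le1$, and let
$J_0\subseteq J$ be nonempty intervals of integers with $|J_0|\ge\gamma|J|$.
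Then there are $w\in J_0$, a number $h'\ge h$ with
$h'=O(h\ell\eps^{-4}\gamma^{-2})$, and a lattice
$\Lambda'\subseteq\Lambda^{(h')}$ of height at most $h'\nu$, such that
\[
 \rk_J\Lambda'\ge\rk_{J_1}\Lambda+\rk_{J_2}\Lambda-\eps\nu,
 \qquad J_1=J\cap(-\infty,w],\quad J_2=J\setminus J_1 .
\]
\end{lemma}
\begin{proof}
Put $g=\lfloor\eps|J_0|/4\rfloor$. By averaging, there is $w\in J_0$ such that
at most $\eps\nu/4$ points of $X$ have depth in $(w,w+g]$. Let $X_1$ and $X_2$
be the sets of points of $X$ with depth in $J_1$ and in
$J_2\setminus(w,w+g]$. Lemma~\ref{lem:heights}(c) gives a family
$\V\subseteq\Lambda$ of vectors of size at most $8h/\eps$, with rank at least
$\rk\Lambda-\eps\nu/4$. Its ranks on $X_1$ and $X_2$ sum to at least
$\rk_{J_1}\Lambda+\rk_{J_2}\Lambda-3\eps\nu/4$, and to at most $\nu$.

The function $y(k)=k(N-k)$ is an increasing function of the depth. For depths
$d_1\le d<d'\le d_2$,
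\[
 \frac{y(d')-y(d)}{y(d_2)-y(d_1)}
 =\frac{d'-d}{d_2-d_1}\cdot\frac{(N-2d')+(d'-d)}{(N-2d_2)+(d_2-d_1)}
 \ge\Bigl(\frac{d'-d}{d_2-d_1}\Bigr)^2 .
\]
So Lemma~\ref{lem:cutoff} applies to $X_1\cup X_2$ with separation
$(\eps\gamma/4)^2$ and loss $\eps/4$. For some $t=O(h\eps^{-4}\gamma^{-2})$,
the vectors $\K^jv$ with $v\in\V$ and $j\le t$ have the required rank on
$X_1\cup X_2$. Let $\Lambda'$ be generated by a maximal independent subfamily
of these vectors in $\Z^X$. They have size at most $8h/\eps+t\ell$, so
Lemma~\ref{lem:heights}(a) bounds $\hgt\Lambda'$.
\end{proof}

\section{Recurrences or large rank}\label{sec:rank}
In this section put
\[
 h_0=13\ell^2,\qquad D=\lfloor\lambda/\ell^3\rfloor,\qquad
 D'=\lceil D/\ell^3\rceil .
\]

\subsection{The dichotomy}

\begin{proposition}[Dichotomy]\label{prop:dichotomy}
Let $s\ge2\lambda$ be an integer, and let $W:\Z\to\Z$ satisfy $|W|\le e^{h_0}$
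on $[-s,N+s]$. Let $\mathcal R$ be a set of $m\ge1$ blocks inside an interval
of length $\ell^3G$. Then at least one of the following holds.
\begin{enumerate}
\item[(i)] There is a nonzero polynomial $A$ of degree below $\lambda$, with
coefficients in $\{-1,0,1\}$, such that for at least $m/2$ blocks
$R\in\mathcal R$ the sequence $A(\sh)W$ vanishes within distance $s-2\lambda$
of $R$.
\item[(ii)] The sequences $\K^j\sh^iW$ with $|i|\le s$ and
$0\le j\le\ell^6\lambda$ have rank at least $m\lambda/\ell^8$ on the union of
the blocks in $\mathcal R$.
\end{enumerate}
\end{proposition}

\subsection{Two lemmas on recurrences}
The first lemma is a zero estimate of the Wronskian type familiar from
transcendence theory.

\begin{lemma}[Zero estimate]\label{lem:zero}
Let $P\in\Q[z]$ be monic of degree $d\ge1$ with $P(0)\ne0$. Let
$L=\sum_{j=0}^{t-1}\K^ja_j(\sh)$ with $t\ge1$ and $a_j\in\Q[z]$. There is a set
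$\mathcal E$ of at most $d(t-1)$ integers with the following property. If
$y\in\Y_P$ and $Ly$ vanishes at $k,\ldots,k+d-1$ for some $k\notin\mathcal E$,
then $Ly=0$ on $\Z$.
\end{lemma}
\begin{proof}
For $i\ge0$ and $y\in\Y_P$ we have
\[
 (Ly)(k+i)=u_i(k)\cdot(y(k),\ldots,y(k+d-1)),
\]
where $u_i\in\Q[k]^d$ has entries of degree below $t$ and does not depend on
$y$. Let $d_0\le d$ be least such that $u_{d_0}$ is in the $\Q(k)$-span of
$u_0,\ldots,u_{d_0-1}$. If $d_0=0$, then $L$ vanishes on $\Y_P$ and we are
done. Otherwise let $\mathcal E$ be the set of integer zeros of a nonzero
$d_0\times d_0$ minor of $u_0,\ldots,u_{d_0-1}$. For $k\notin\mathcal E$ the
space
\[
 \Y(k)=\{y\in\Y_P:(Ly)(k+i)=0\text{ for }0\le i<d_0\}
\]
has dimension $d-d_0$, and it contains $\Y_P\cap\ker L$.

The dependence of $u_{d_0}$ on its predecessors gives a recurrence of order
$d_0$ for $Ly$, valid at all large integers. So if $k$ is large and
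$y\in\Y(k)$, then $Ly$ vanishes on $[k,\infty)$. By \eqref{eq:K-recurrence} it
then vanishes on $\Z$. Hence $\Y_P\cap\ker L$ has dimension $d-d_0$, and equals
$\Y(k)$ for every $k\notin\mathcal E$.
\end{proof}

A \emph{model} is a member of some $\Y_P$ whose values at $\lambda$ consecutive
integers are integers of modulus at most $e^{h_0}$. The \emph{polynomial} of a
finite family of models is the least common multiple of their minimal
polynomials. Part (a) below adapts \cite[Lemma 5.1]{SW26} to families.

\begin{lemma}[Families of models]\label{lem:models}
Suppose the polynomial $P$ of a family of models has degree $d\le2D$.
\begin{enumerate}
\item[(a)] Some nonzero polynomial $A$ of degree below $\lambda$, with
coefficients in $\{-1,0,1\}$, satisfies $A(\sh)\Y_P=0$.
\item[(b)] $P$ has at least $d/\ell^3$ distinct roots.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $d\ge1$. Translate each model so that its $\lambda$ integers are
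$0,\ldots,\lambda-1$. The shifts of the models by $0,\ldots,d-1$ span $\Y_P$.
So $\Y_P$ has a basis $y_1,\ldots,y_d$ whose values on $[0,\lambda/2]$ are
integers of modulus at most $e^{h_0}$.

(a) Send each set $I$ of integers in $[0,\lambda/2]$ to
$(\sum_{i\in I}y_j(i))_{j\le d}$. There are at least $2^{\lambda/2}$ sets and
at most $e^{2h_0d}=e^{O(\lambda/\ell)}$ images. Subtracting two sets with the
same image gives $A$ with $(A(\sh)y)(0)=0$ for all $y\in\Y_P$. Since $\Y_P$ is
shift invariant, $A(\sh)\Y_P=0$.

(b) The basis has rank $d$ on each of $[0,d)$ and $[2d,3d)$. Apply
Lemma~\ref{lem:cutoff} to these two parts, with the function $k$,
$\gamma=1/3$ and $\eps=1/4$. For some integer $t=O(h_0)$, the sequences
$\K^jy_i$ with $j\le t$ have rank at least $3d/2$. By \eqref{eq:K-recurrence}
their rank is at most $d+t\deg P_0$. So $\deg P_0\ge d/(2t)\ge d/\ell^3$.
\end{proof}

\subsection{Proof of the dichotomy}
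\emph{Step 1: local models.} Call a block \emph{poor} if the sequences
$\sh^iW$, $|i|\le s$, have rank at most $D$ on it. If $R=[x,x+\lambda)$ is
poor, the evaluations at $x,\ldots,x+D$ are dependent on these sequences. So
there are rationals $b_j$, not all zero, with
\[
 \sum_{j=0}^Db_jW(x+j+i)=0\qquad(|i|\le s).
\]
After deleting zero coefficients at both ends, this is a recurrence that can be
run in both directions. Thus $W$ agrees on $[x-s+D,x+s]$ with a model $y_R$,
possibly zero. In particular $W=y_R$ within distance $s-\lambda$ of $R$.

Call a set of blocks \emph{cheap} if all its members are poor and the
polynomial of their models has degree at most $D$. Subsets of cheap sets are
cheap. If $\mathcal R$ has a cheap subset with at least $m/2$ members, then
Lemma~\ref{lem:models}(a) gives (i). Assume from now on that it has none.

\emph{Step 2: a scale.} List $\mathcal R$ from left to right. For
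$0\le a\le\ell$, divide the list into consecutive \emph{groups of level $a$},
each with $2^a$ members except possibly the last. Let $\mu(\Gamma)$ be the
largest cardinality of a cheap subset of a group $\Gamma$. At level $0$ put
$t_\Gamma=1-\mu(\Gamma)$. At a higher level put
\[
 t_\Gamma=\mu(\Gamma')+\mu(\Gamma'')-\mu(\Gamma),
\]
where $\Gamma',\Gamma''$ are the groups of the previous level that make up
$\Gamma$; the second may be empty. Then $0\le t_\Gamma\le2^a$. The sum of
$t_\Gamma$ over all levels telescopes to $m-\mu(\mathcal R)>m/2$. Fix a level
$a$ at which
\begin{equation}\label{eq:level}
 \sum_\Gamma t_\Gamma\ge\frac m{2\ell+2}.
\end{equation}
Since some $t_\Gamma$ at this level is positive, $2^a\le2m\le2\ell^3\lambda$.

\emph{Step 3: rank on one group.} We claim that the family
\[
 \V=\{\K^j\sh^iW:|i|\le s,\ 0\le j<2^a\}
\]
has rank at least $t_\Gamma D'$ on the union of the blocks of each group
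$\Gamma$ of level $a$. For $a=0$ this holds because a block that is not poor
carries rank above $D\ge D'$.

Let $a\ge1$ and $t=t_\Gamma\ge1$. Let $\mathcal T$ be the union of largest cheap
subsets of $\Gamma'$ and $\Gamma''$. It has $\mu(\Gamma)+t$ members, so the
polynomial $P$ of their models has degree in $(D,2D]$. It suffices to show that
no operator
\[
 L=\sum_{j<t}\K^ja_j(\sh),\qquad a_j\in\Q[z],\quad\deg a_j<D',
\]
with some $a_j\ne0$ makes $LW$ vanish on every block of $\mathcal T$.

Suppose $L$ does. Then $Ly_R=LW=0$ on each $R\in\mathcal T$. Take $\mathcal E$
from Lemma~\ref{lem:zero}. If $Ly_R$ is not identically zero, the first $2D$
points of $R$ lie in $\mathcal E$, because $\lambda\ge4D$. As
$|\mathcal E|\le2D(t-1)$, this happens for at most $t-1$ blocks. The remaining
blocks number more than $\mu(\Gamma)$, so they do not form a cheap set. The
polynomial of their models therefore has degree in $(D,2D]$, and by
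Lemma~\ref{lem:models}(b) it has at least $D'$ distinct roots.

Let $\zeta$ be one of these roots. Some $y_R$ with $Ly_R=0$ has a component
$p(k)\zeta^k$ with $p\ne0$. Let $j$ be largest with $a_j\ne0$. The coefficient
of $k^{j+\deg p}\zeta^k$ in $Ly_R$ is $a_j(\zeta)$ times the leading
coefficient of $p$. So $a_j(\zeta)=0$. Thus $a_j$ has at least $D'$ roots,
contrary to $\deg a_j<D'$. This proves the claim.

\emph{Step 4: adding the groups.} Keep the groups of level $a$ in odd
positions or those in even positions, whichever contribute more to
\eqref{eq:level}. Any two kept groups are at distance at least $2^a\lambda$.
On the grid, the members of $\V$ have size at most $2^{a+1}h_0$. Apply
Lemma~\ref{lem:cutoff} with the function $k$, $\eps=1/2$ and
$\gamma=2^a\lambda/(2\ell^3G)\le1$. The additional degree in $\K$ is
$O(2^ah_0/\gamma)=O(\ell^5\lambda)$, so the total degree is at most
$\ell^6\lambda$. The resulting rank is at least
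\[
 \frac14\cdot\frac m{2\ell+2}\cdot D'\ge\frac{m\lambda}{\ell^8}.
\]
This is (ii). \qed

\section{Isolating a short piece}\label{sec:isolation}
This section uses neither shifts nor moments. The proof is a rank increment:
whenever we fail to clear part of an interval, Lemma~\ref{lem:split} raises the
rank by a constant factor.

\begin{proposition}[Isolation]\label{prop:isolation}
For each $c\ge1$ there is $c'$ with the following property. Let $B\ge\lambda$
and $0\le a\le b\le a+\ell^cB$ be integers. Let $X$ be a set of $\nu\ge1$ grid
points with depths in $[a,b+\ell B]$, and let $\Lambda\subseteq\Z^X$ satisfy
\[
 \rk_{[a,b]}\Lambda\ge\ell^{-c}\nu,\qquad \hgt\Lambda\le\lambda Q^c\nu .
\]
Then there are an integer $x$ with $a\le x\le b+(\ell-1)B$ and at least
$\ell^{-c'}\nu$ vectors in $\Lambda^{(\lambda Q^{c'})}$ whose restrictions to
the depths at most $x+B$ are independent, have size at most $\lambda Q^{c'}$,
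and are supported at depths in $(x-B/\ell^2,x]$.
\end{proposition}
\begin{proof}
Implied constants here may depend on $c$.

\emph{Step 1: opening a gap.} We maintain a lattice $\Lambda_1$ and an integer
$b_1$, initially $\Lambda$ and $b$. Put $\rho=\rk_{[a,b_1]}\Lambda_1$; it will
always be at least $\ell^{-c}\nu$. Apply Lemma~\ref{lem:split} to $\Lambda_1$
with
\[
 J=[a,b_1+2B],\qquad J_0=[b_1,b_1+B],\qquad
 \eps=\ell^{-c}/4,\qquad\gamma=\ell^{-c-2}.
\]
This $\gamma$ is permitted as long as $b_1+2B\le b+\ell B$. We have
$\rk_{J_1}\Lambda_1\ge\rho$. If $\rk_{J_2}\Lambda_1\ge\rho/2$, the new lattice
$\Lambda'$ has $\rk_J\Lambda'\ge5\rho/4$. In that case replace
$(\Lambda_1,b_1)$ by $(\Lambda',b_1+2B)$ and repeat. Since $\rho\le\nu$, this
happens $O(\log\ell)$ times, so $b_1+2B\le b+\ell B$ throughout.

Eventually $\rk_{J_2}\Lambda_1<\rho/2$. Let $w$ be the splitting point at that
time. Restrict $\Lambda_1$ to the depths in $J$, and let $\Lambda_2$ consist of
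the restricted vectors that vanish at the depths in $J_2\supseteq(w,w+B]$.
Then $\rk\Lambda_2\ge\ell^{-c}\nu/2$, and $\hgt\Lambda_2\le\hgt\Lambda_1$ by
Lemma~\ref{lem:heights}(b).

\emph{Step 2: shortening the piece.} We now maintain a lattice $\Lambda_2$
supported at the depths in an interval $J$. Initially $J=[a,w]$, so
$|J|\le\ell^{c+2}B$. Put
\[
 k_0=\Bigl\lceil\frac{(c+4)\log\ell}{\log(4/3)}\Bigr\rceil,\qquad
 \eps=\frac{\ell^{-c}4^{-k_0}}8=\ell^{-O(1)} .
\]
While $|J|>B/\ell^2$, apply Lemma~\ref{lem:split} with $\gamma=1/4$ and with
$J_0$ the middle third of $J$. Both $J_1$ and $J_2$ then have length at most
$3|J|/4$. Put $\rho=\rk\Lambda_2$.
\begin{itemize}
\item If $\rk_{J_1}\Lambda_2+\rk_{J_2}\Lambda_2<3\rho/2$, one of the two parts
carries rank below $3\rho/4$. Replace $\Lambda_2$ by the sublattice that
vanishes there, and $J$ by the other part. The rank stays above $\rho/4$, and
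the height does not increase.
\item Otherwise replace $\Lambda_2$ by $\Lambda'$, whose rank is at least
$3\rho/2-\eps\nu$.
\end{itemize}
The first case occurs at most $k_0$ times. By induction, after it has occurred
$i$ times we have $\rho\ge4^{-i}\ell^{-c}\nu/2\ge4\eps\nu$, and the second case
multiplies $\rho$ by at least $5/4$. Since $\rho\le\nu$, the second case occurs
$O(\log\ell)$ times. So the process ends with $|J|\le B/\ell^2$. Let
$x=\max J\le w$.

\emph{Step 3: the cost.} We used Lemma~\ref{lem:split} $O(\log\ell)$ times,
each time multiplying $h$ by $\ell^{O(1)}$. So the total degree in $\K$ is at
most $\lambda Q^{O(1)}$, and the final height is at most
$\lambda Q^{O(1)}\nu$. Lemma~\ref{lem:heights}(c) gives at least $3\eps\nu$
independent vectors of size at most $\lambda Q^{O(1)}$ in the final lattice.
As $\K$ commutes with restriction, each agrees with a vector of
$\Lambda^{(\lambda Q^{O(1)})}$ at all depths up to $w+B\ge x+B$.
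\end{proof}

\section{Cutting with primes}\label{sec:cutting}

\subsection{An exponential sum}
Write $\e(\xi)=e^{2\pi i\xi}$. Estimates of the following kind are due to
Jutila~\cite{Jut74}. Granville and Ramar\'e~\cite{GrR96} give explicit versions
and apply them to prime factors of binomial coefficients. We recall the short
derivation of the form we need.

\begin{lemma}[Reciprocal phases]\label{lem:expsum}
There is an absolute $\delta\in(0,1/400]$ such that, for large $U$ and
$U\le|\xi|\le U^6$,
\[
 \Sigma(\xi):=\sum_{U<p\le2U}(\log p)\,\e(\xi/p)
 \ll U\bigl(U^{-4\delta}+(U/|\xi|)^{1/2}\bigr)(\log U)^{O(1)} .
\]
\end{lemma}
\begin{proof}
If $0<\Phi\ll M^{15}$ and $I\subseteq[M,2M]$ is an interval, then
\begin{equation}\label{eq:vdc}
 \sum_{m\in I}\e(\pm\Phi M/m)\ll M^{1-c}+M/\Phi
\end{equation}
for an absolute $c>0$. For $\Phi\le M/2$ this is the Kusmin--Landau inequality.
Otherwise it is van der Corput's derivative test, of an order $j\ge2$ with
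$M^{-3/2}\ll\Phi M^{-j}\ll M^{-1/2}$; see \cite[Theorems 2.1, 2.2 and
2.8]{GK91}.

Including higher prime powers changes $\Sigma$ by $O(\sqrt U\log U)$. Vaughan's
identity~\cite[Section 13.4]{IK04}, with both parameters $U^{1/3}$, then gives
$O(\log^2U)$ sums of $\alpha_d\beta_m\e(\xi/(dm))$. Each runs over dyadic
ranges $d\asymp H$, $m\asymp M$ with $U<dm\le2U$, and is of one of two types.

In the first type, $H\le U^{1/3}$, $\alpha_d\ll\log U$, and $\beta_m$ is $1$ or
$\log m$. Apply partial summation and \eqref{eq:vdc} in $m$, with
$\Phi\asymp|\xi|/U$.

In the second type, $H,M\gg U^{1/3}$, $\alpha_d\ll\tau(d)\log U$ and
$\beta_m\ll\log U$, where $\tau$ is the divisor function. Apply Cauchy--Schwarz
in $d$ and expand the square. For $m\ne m'$ use \eqref{eq:vdc} in $d$, with
$\Phi\asymp(|\xi|/U)|m-m'|/M$. The square of the sum is then
\[
 \ll U^2\bigl(M^{-1}+H^{-c}+U/|\xi|\bigr)(\log U)^{O(1)} .\qedhere
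\]
\end{proof}

\subsection{Separating primes}
Call a pair of integers $(T,B)$ a \emph{step} if $(T,B)=(N,G)$, or if
\[
 r\le T\le G\qquad\text{and}\qquad B=\max(r,\lceil T^{1-\delta}\rceil).
\]
In either case $r\le B\le T$. Write $v_p$ for the $p$-adic valuation.

\begin{lemma}[Separating primes]\label{lem:primes}
Let $(T,B)$ be a step, and let $x\ge0$ and $x'<N/2$ be integers with
$x+B<x'\le x+T$. There is a set $\mathcal P$ of primes with
$\sum_{p\in\mathcal P}\log p\gg_\theta B$ such that
\[
 v_p\binom Nd>v_p\binom Nx\qquad(p\in\mathcal P,\ x+B<d\le x').
\]
\end{lemma}
\begin{proof}
We have $\binom Nd/\binom Nx=\prod_{x\le j<d}(N-j)/(j+1)$. So it is enough that
each $p\in\mathcal P$ satisfy
\begin{equation}\label{eq:separating}
 p\mid N-x-i\ \text{ for some }0\le i\le B,\qquad
 p\nmid j\ \text{ for }x<j\le x'.
\end{equation}
For the step $(N,G)$ take the primes in $(N-x-G,N-x]$. They exceed $N/2>x'$,
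and \eqref{eq:prime-exponent} supplies enough of them because $G\ge n^\theta$.

Now let $T\le G$, and put $u=N-2x$. We distinguish two cases.
\begin{itemize}
\item[(A)] If $\min(x,u)\ge(8T)^{1+\delta}$, put $U=8T$ and
$g(\xi)=\frac12-\cos2\pi\xi$.
\item[(B)] Otherwise put $U=4(8T)^{1+\delta}$ and $g=1$.
\end{itemize}
In both cases $U^{3/2}\le N/2\le N\le U^4$ and $U^{1-3\delta}\le B\le U/8$.
Put $\eta=B/(2U)$. Fix a smooth function $\phi$ supported in $[0,1]$, with
$0\le\phi\le1$ and integral $1/2$. Let $f$ have period $1$ and equal
$\phi(\xi/\eta)$ on $[0,1)$. Then $\widehat f(0)=\eta/2$ and
$\widehat f(h)\ll\eta(1+\eta|h|)^{-2}$. Let $\mathcal P$ be the set of primes
in $(U,2U]$ with $f((N-x)/p)\,g(x/p)>0$.

We check \eqref{eq:separating} for $p\in\mathcal P$. The least nonnegative
residue $i$ of $N-x$ modulo $p$ is at most $\eta p\le B$. Let $x<j\le x'$. In
case (A) the fractional part of $x/p$ is below $5/6$, and $j-x\le T<p/8$, so
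$p\nmid j$. In case (B) we have $x\le U/4$ or $u\le U/4$. If $x\le U/4$, then
$0<j<p$. If $u\le U/4$, then $0<(N-x-i)-j<u<p$, since $x+i$ and $j$ are both
below $N/2$. Again $p\nmid j$.

To count $\mathcal P$, expand
\begin{equation}\label{eq:fourier}
 \sum_{U<p\le2U}(\log p)\,f\Bigl(\frac{N-x}p\Bigr)g\Bigl(\frac xp\Bigr)
 =\sum_{h\in\Z}\sum_{|h'|\le1}\widehat f(h)\,\widehat g(h')\,
 \Sigma\bigl(h(N-x)+h'x\bigr).
\end{equation}
By the prime number theorem, the term $h=h'=0$ is at least $(1/8-o(1))B$. The
terms with $|h|>U$ total $O(1/\eta)=o(B)$, by the trivial bound $\Sigma\ll U$.
The four terms with argument $\pm x$ or $\pm u$ occur only in case (A). There
these arguments have modulus at least $U^{1+\delta}$, so by
Lemma~\ref{lem:expsum} the four terms total $o(\eta U)=o(B)$. Every other
argument has modulus between $N/2$ and $U^6$. Since $\sum_h|\widehat f(h)|\ll1$,
these terms total $O(U^{1-4\delta}(\log U)^{O(1)})=o(B)$. As $fg\le3/2$,
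\eqref{eq:fourier} gives $\sum_{p\in\mathcal P}\log p\ge B/13$.
\end{proof}

\subsection{Detaching the short piece}

\begin{proposition}[Cutting]\label{prop:cut}
Let $(T,B)$ be a step. Let $\sigma$ be an integer vector on the grid with
deficit at least $\rho$, such that any two depths in its support differ by at
most $T$. Let $x\ge0$ be an integer, and let $\sigma'$ be the restriction of
$\sigma$ to the depths at most $x+B$. Suppose $\sigma'$ has size at most
$B/\ell$ and is supported at depths in $(x-B/\ell^2,x]$. Then $\sigma'$ has
deficit at least $\rho$.
\end{proposition}
\begin{proof}
We may assume that $\sigma'$ is neither $0$ nor $\sigma$. Let $x_0$ and $x'$ be
the least and greatest depths in the support of $\sigma$. Then $x_0\le x$ and
$x+B<x'\le x+T$. Put $m=\lceil B/\ell^2\rceil$. The support of $\sigma'$ has at
most $2m$ points, and on it every polynomial agrees with one of degree below
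$2m$. So it suffices to show, for $0\le j<\min(\rho,2m)$, that
\[
 \Theta=\binom Nx^{-1}\sum_k(-1)^k\binom Nkk^j\sigma'(k)
\]
is zero. Put $M=\prod_{x_0\le i<x}(N-i)$. For $x_0\le d\le x$,
\[
 M\binom Nd\Big/\binom Nx=\prod_{x_0\le i<d}(N-i)\prod_{d\le i<x}(i+1)
\]
is an integer at most $N^m$. Since $\binom Nk$ depends only on the depth of
$k$, $M\Theta$ is an integer, and
\[
 |M\Theta|\le2mN^{3m}e^{B/\ell}=e^{O(B/\ell)} .
\]
The $j$th moment of $\sigma$ vanishes, so $-\Theta$ is the same expression
formed with $\sigma-\sigma'$. This is an integer vector supported at depths in
$(x+B,x']$. Hence $v_p(\Theta)\ge1$ for every prime $p$ given by
Lemma~\ref{lem:primes}. The product of these primes is $e^{\Omega(B)}$ and
divides $M\Theta$. Therefore $\Theta=0$.
\end{proof}

\section{The descent}\label{sec:descent}

\begin{definition}[Cluster]\label{def:cluster}
A \emph{$(T,c)$-cluster} is a nonempty independent family $\V$ of integer
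vectors on the grid, all supported in a set $\Omega$, such that
\begin{enumerate}
\item[(a)] $|\Omega|\le\ell^c|\V|$, and any two depths in $\Omega$ differ by at
most $T/\ell^2$;
\item[(b)] each member of $\V$ has size at most $\lambda Q^c$ and deficit at
least $r/2-\lambda Q^c$.
\end{enumerate}
\end{definition}

\begin{lemma}[Producing a cluster]\label{lem:produce}
For each $c\ge1$ there is $c'\ge c$ such that the following holds if
$C_0\ge c'+1$. Let $(T,B)$ be a step, and let $\Omega$ be a set of grid points
with depths in $[a,a+T]$. Let $\Lambda\subseteq\Z^\Omega$ consist of vectors of
deficit at least $r/2-\lambda Q^c$. Let $X$ be the set of points of $\Omega$
with depth at most $b+\ell B$. If $a$, $b$, $X$ and $\Lambda|_X$ satisfy the
hypotheses of Proposition~\ref{prop:isolation} with the constant $c$, then
there is a $(B,c')$-cluster.
\end{lemma}
\begin{proof}
Let $c''\ge c$ be the constant of Proposition~\ref{prop:isolation}, and put
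$c'=c''+1$. The vectors given by that proposition are restrictions to $X$ of
vectors $\sigma\in\Lambda^{(\lambda Q^{c''})}$, which have deficit at least
$r/2-\lambda Q^{c'}$. Every point of $\Omega$ with depth at most $x+B$ lies in
$X$, and $\lambda Q^{c''}\le r/\ell\le B/\ell$. So Proposition~\ref{prop:cut}
applies to each $\sigma$. The vectors $\sigma'$ are independent, and there are
at least $\ell^{-c''}|X|$ of them. They form a $(B,c')$-cluster on the points
of $X$ with depth in $(x-B/\ell^2,x]$.
\end{proof}

Isolation shortens an interval only by a power of $\ell$. To pass from $T$ to
$T^{1-\delta}$, we first filter the lattice by the least depth in the support.
Ranks add along this filtration, and heights add up to at most the original
height.

\begin{lemma}[Shortening a cluster]\label{lem:shorten}
For each $c\ge1$ there is $c'\ge c$ such that the following holds if
$C_0\ge c'+1$. If $(T,B)$ is a step and there is a $(T,c)$-cluster, then there
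is a $(B,c')$-cluster.
\end{lemma}
\begin{proof}
Let $\Lambda$ be generated by the cluster $\V$, with support in $\Omega$. By
Lemma~\ref{lem:heights}(a), $\hgt\Lambda\le2\lambda Q^c|\V|$. For $i\ge0$ let
$\Lambda_i$ be the sublattice that vanishes at all depths below $iB$. Let $X_i$
be the set of points of $\Omega$ with depth in $[iB,(i+\ell+1)B)$, and put
\[
 \rho_i=\rk_{[iB,(i+1)B)}\Lambda_i=\rk\Lambda_i-\rk\Lambda_{i+1},\qquad
 \eta_i=\hgt(\Lambda_i|_{X_i}).
\]
Then $\sum_i\rho_i=|\V|$ and $\sum_i|X_i|\le(\ell+1)|\Omega|$. By
Lemma~\ref{lem:heights}(b), $\hgt\Lambda_i\le\hgt\Lambda$ and
$\eta_i\le\hgt\Lambda_i-\hgt\Lambda_{i+\ell+1}$. So
$\sum_i\eta_i\le(\ell+1)\hgt\Lambda$, and
\[
 \sum_i\Bigl(|X_i|+\frac{\eta_i}{\lambda Q^c}\Bigr)
 \le(\ell+1)(\ell^c+2)|\V|\le\ell^{c+2}\sum_i\rho_i .
\]
Choose $i$ with $\rho_i>0$ whose term on the left is at most
$\ell^{c+2}\rho_i$. Since $\rho_i\le|X_i|$, we get
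\[
 \rho_i\ge\ell^{-c-2}|X_i|,\qquad \eta_i\le\lambda Q^{c+2}|X_i| .
\]
Apply Lemma~\ref{lem:produce}, with the constant $c+2$, to $\Lambda_i$ on the
points of $\Omega$ with depth at least $iB$. Here $a$ is the least such depth
and $b=(i+1)B-1$; we have $a\le b$ because $\rho_i>0$.
\end{proof}

\begin{proposition}[No clusters]\label{prop:no-cluster}
Let $c\ge1$. If $C_0$ is large in terms of $c$, there is no $(G,c)$-cluster.
\end{proposition}
\begin{proof}
Put $T_0=G$ and $T_{i+1}=\max(r,\lceil T_i^{1-\delta}\rceil)$. Then
$T_{i+1}\le\max(r,T_i^{1-\delta/2})$. Fix $i_0$ with
$(1-\delta/2)^{i_0}\le1/2$. Since $\sqrt G\le r$, we have $T_{i_0}=r$. Starting
from a $(G,c)$-cluster, $i_0$ applications of Lemma~\ref{lem:shorten} give an
$(r,c_*)$-cluster. Here $c_*$ depends only on $c$, and we require
$C_0\ge c_*+1$. A member of this cluster is a nonzero vector with at most
$2(r/\ell^2+1)$ nonzero entries and deficit at least $r/4$. No such vector
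exists.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
Let $c_1$ be the constant $c'$ of Lemma~\ref{lem:produce} for $c=9$. We now fix
$C_0\ge c_1+1$ so large that Proposition~\ref{prop:no-cluster} excludes
$(G,c_1)$-clusters. It is an absolute constant.

\subsection{Erasing a window}
For $A\in\Z[z]$, let $\|A\|_1$ be the sum of the moduli of its coefficients.

\begin{proposition}[Erasing]\label{prop:erase}
Let $s\ge14\ell\lambda$ be an integer, and let $a\ge0$ be a multiple of
$\lambda$. Let $W$ be a polynomial of degree at most $N-r/2$ with
$W(\Z)\subseteq\Z$ and $|W(k)|\le e^{7\ell^2}$ for integers $k\in[-s,N+s]$.
Suppose $W$ vanishes at the integers within distance $s$ of each grid point of
depth below $a$. Then there is a nonzero $A\in\Z[z]$ with
\[
 \deg A\le6\ell\lambda,\qquad\|A\|_1\le e^{6\ell^2},
\]
such that $A(\sh)W$ vanishes at the integers within distance
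$s-12\ell\lambda$ of each grid point of depth below $a+G$.
\end{proposition}
\begin{proof}
We update $W$, $s$ and an endpoint $w$ in rounds, starting with
$w=a+7\ell^2G$. Call a block \emph{live} if $W$ is nonzero at some integer
within distance $s$ of it. Let $m$ be the number of live blocks with depths
below $w$. Each round will multiply $m$ by at most $7/8$, and no block will
become live. Since $m\le2^\ell$ and $(8/7)^6>2$, we reach $m=0$ within $6\ell$
rounds. Throughout, the bounds
\[
 s\ge2\lambda,\qquad w\ge a+\ell^2G,\qquad
 |W|\le e^{13\ell^2}\ \text{ on }[-s,N+s]
\]
will hold, and no live block has depths below $a$.

Suppose $m\ge1$. If fewer than $m/2$ live blocks have depths below $w-\ell G$,
replace $w$ by $w-\ell G$; this ends the round. Otherwise at least $m/4$ such
blocks lie in one half of the grid. Apply Proposition~\ref{prop:dichotomy} to
them. In case (i), with its polynomial $A$, replace $(W,s)$ by
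$(A(\sh)W,s-2\lambda)$. At least $m/8$ blocks cease to be live, the degree of
$W$ does not increase, and the bound on $|W|$ grows by a factor of at most
$\lambda\le e^\ell$.

It remains to exclude case (ii). Let $\Omega$ be the union of all live blocks,
and put $b=w-\ell G-1$. The set $X$ of points of $\Omega$ with depth at most
$b+\ell G$ has $\nu=m\lambda$ elements. Restrict to the grid the sequences
$\K^j\sh^iW$ with $|i|\le s$ and $j\le\ell^6\lambda$. These vectors are
supported in $\Omega$ and have size at most $2\ell^7\lambda$. By
Lemma~\ref{lem:moments} they have deficit at least $r/2-\ell^6\lambda$. Let
$\Lambda$ be generated by a maximal subfamily that is independent on $X$. Case
(ii) and Lemma~\ref{lem:heights}(a) give
\[
 \rk_{[a,b]}\Lambda\ge\frac\nu{4\ell^8},\qquad
 \hgt(\Lambda|_X)\le\ell^8\lambda\nu .
\]
So Lemma~\ref{lem:produce}, with $c=9$ and the step $(N,G)$, gives a
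$(G,c_1)$-cluster. This contradicts the choice of $C_0$.

The product of the polynomials used in the rounds has the required properties.
\end{proof}

\subsection{The outermost nonzero value}
Let $q$ be as in Theorem~\ref{thm:general}, and suppose that
$r\le\deg q\le n-r$. A polynomial of degree at most $n$ that is integral at
$0,\ldots,n$ is integral on $\Z$. Put $s_0=30\ell\lambda$ and
$W_0(k)=q(k+s_0)$. Then $|W_0|\le n^\kappa\le e^{\ell^2}$ at the integers of
$[-s_0,N+s_0]$. Also $\deg W_0\le N-r/2$, because $n-N\le62\ell\lambda$.

Apply Proposition~\ref{prop:erase} to $W_0$ with $s=s_0$ and $a=0$. It gives
$A_1$; put $W_1=A_1(\sh)W_0$ and $s_1=18\ell\lambda$. Then
$|W_1|\le e^{7\ell^2}$ at the integers of $[-s_1,N+s_1]$, and $W_1$ vanishes at
the integers within distance $s_1$ of the grid points of depth below $G$.

The operator $A_1(\sh)$ lowers degrees by the multiplicity of $1$ as a root of
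$A_1$. This multiplicity is at most $6\ell\lambda<r$, so $W_1$ is a nonzero
polynomial of degree at most $N-r/2$. Hence it is nonzero somewhere on the
grid. Let $d\ge G$ be the least depth at which this happens. Then $W_1$ vanishes
at the integers of $[-s_1,d)$ and of $(N-d,N+s_1]$.

Let $a$ be the largest multiple of $\lambda$ with $a\le d-s_1$. Apply
Proposition~\ref{prop:erase} to $W_1$ with $s=s_1$. We obtain $A_2\ne0$ such
that $W_2=A_2(\sh)W_1$ vanishes at all grid points of depth below $a+G$. Since
$G>s_1+\lambda+6\ell\lambda$, these include all depths up to $d+\deg A_2$. Let
$\alpha z^i$ and $\beta z^j$ be the lowest and highest nonzero terms of $A_2$.
Then
\[
 0=W_2(d-j)=\beta\,W_1(d),\qquad 0=W_2(N-d-i)=\alpha\,W_1(N-d).
\]
So $W_1$ vanishes at both points of depth $d$, a contradiction.

\subsection{Conclusion}
We have shown that $\deg q<r$ or $\deg q>n-r$. Since
$Q=\exp((\log\ell)^2)$, we have
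$r\le n^{\theta/2}\exp(C(\log\log n)^2)$ for an absolute $C$.

Finally suppose $1\le d=\deg q<r$, and put $\tau=\lfloor n/d\rfloor$. The $d$th
difference of $q$ with step $1$ is a nonzero integer, and the $d$th difference
with step $\tau$ is $\tau^d$ times as large. Hence $\tau^d\le2^dn^\kappa$, so
$(n/(4d))^d\le n^\kappa$. As $n/(4d)\ge\sqrt n$, this gives $d\le2\kappa$. Then
$n^{d-\kappa}\le(4d)^d$ is bounded in terms of $\kappa$, which forces
$d\le\kappa$ for large $n$. This proves Theorem~\ref{thm:general}, and with it
Theorem~\ref{thm:main}. \qed

\section*{Disclosure of AI tools}
\addcontentsline{toc}{section}{Disclosure of AI tools}
The argument and the text were produced by an AI system. The proofs have not
been formally verified.

\end{document}
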